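\documentclass[aps,pre,twocolumn,amsmath,amssymb,amsfonts]{revtex4}
\usepackage{bm}

\begin{document}

\title{Density of Brownian particles in random flows beyond the log-normal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian particles carried by a smooth compressible random flow, such as the effective flow of weakly inertial particles. At small Stokes number $St$ and large Prandtl number $Pr$ their steady density $n$ was predicted to have log-normal moments, at leading order in $St$ and with logarithmic accuracy. For non-degenerate renewing flows we prove that $\langle n^{\rho}\rangle=Pr^{\zeta(\rho)/2}[A(\rho)+O(Pr^{-c})]$ at fixed compressibility, which need not be small. The order $\rho$ is any complex number in a disc whose radius, for inertial particles, is of order $1/St$. This gives all the cumulants of $\ln n$ and a central limit theorem with a rate. The radius is optimal up to a constant factor: below an explicit negative order the moments are not powers of $Pr$, and $\ln\langle n^{\rho}\rangle$ is of order $Pr$.
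\end{abstract}

\maketitle

Particles suspended in a chaotic flow form clusters and voids when their velocity field is compressible. Inertia produces such a field even in an incompressible fluid \cite{Maxey}, and the consequences have been studied extensively \cite{review,BFF,FFS}. Without diffusion the particles settle on a random fractal. Its information dimension is given by the Kaplan-Yorke formula \cite{LY}, and its correlation dimension by the statistics of pair separation \cite{Baxendale}. Bec, Gaw\c{e}dzki and Horvai \cite{BGH} related the exponents of the mass moments to the large deviations of the stretching rates by a scaling argument. At small Stokes number $St$ the statistics was found to be log-normal \cite{IF}. The algebraic tail of the density in the voids was discussed in \cite{Lac}.

Diffusion turns the fractal into a smooth field $n$ whose fluctuations grow with the Prandtl number $Pr$. Balkovsky, Falkovich and Fouxon \cite{BFF} described how the moments saturate, and argued that sufficiently negative ones are infinite despite diffusion. Fouxon and Mednikov \cite{FM} obtained
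\begin{equation}
\langle n^{\rho}\rangle\approx Pr^{C_{KY}\rho(\rho-1)/2},\label{old}
\end{equation}
where $C_{KY}\propto St^2$ is the Kaplan-Yorke codimension. Their argument keeps the leading order in $St$ and neglects the fluctuations of the density near the viscous scale. It does not determine the admissible $\rho$, and at fixed $St$ its error is not controlled as $Pr\to\infty$.

In this Letter we replace Eq.~(\ref{old}) by an asymptotic equality with a convergent amplitude and a power-law remainder, Eq.~(\ref{main}). It holds at fixed compressibility and for complex orders, so it determines the distribution of $\ln n$. We also prove that beyond an explicit negative order the moments are finite but exponentially large in $Pr$, Eq.~(\ref{void}). For real orders our exponent is the one suggested by the scaling argument of \cite{BGH}. The amplitude, the limit law at finite compressibility and the exponential regime are, to our knowledge, new. A central limit theorem for the mass of small balls is known in a different setting, that of Gibbs measures of certain expanding maps \cite{LS}. In contrast to \cite{FM}, which addresses real turbulence heuristically, we work with a specified class of flows, for which the derivation is a proof.

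We follow a cloud of trajectories backward in time, as in \cite{BFF,FM}. The flow first turns the cloud into a thin segment, then stretches the segment to the size of the box, and finally mixes it. We treat the three stages in reverse order. The mixing stage is controlled by the martingale construction of the steady state \cite{LeJan} and by a Lyapunov function for pairs \cite{BS,DKK,BBP}. The stretching stage gives an implicit renewal equation in the sense of Goldie \cite{Goldie}. Diffusion matters only in the first stage.

We now specify the problem. The density obeys
\begin{equation}
\partial_t n+\nabla\cdot(\bm v n)=\kappa\nabla^2 n\label{FP}
\end{equation}
in a periodic box of dimension $d\geq2$, with unit side and unit total mass. The side plays the role of the viscous scale, and the unit of time is the correlation time of the flow. We write $\kappa=l^2$ and $Pr=l^{-2}$. The compressibility is measured by a number $\epsilon>0$ such that $w=\nabla\cdot\bm v$ obeys
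\begin{equation}
|w|+|\nabla w|\leq\epsilon .
\end{equation}
For particles with response time $\tau$ in an incompressible flow $\bm u$ one has $\bm v=\bm u-\tau[\partial_t\bm u+(\bm u\cdot\nabla)\bm u]$, and $\epsilon\propto St$ \cite{Maxey}. Angular brackets denote the average over the flow, and the density is observed at an integer time, taken to be zero.

From now on $t\geq0$ counts time backward. A Brownian trajectory $\bm X_t$ and its weight $J_t$ are defined by
\begin{eqnarray}
&&d\bm X_t=-\bm v(-t,\bm X_t)dt+\sqrt2\,l\,d\bm\xi_t,\nonumber\\
&&J_t=\exp\Big[-\int_0^t w(-s,\bm X_s)ds\Big],
\end{eqnarray}
where $\bm\xi$ is a standard Brownian motion. Let $\bm q_t$ be the noiseless trajectory issued from the origin and $B_t$ the Jacobi matrix along it. We put $B_{st}=B_tB_s^{-1}$ and $D_t=\det B_t$, with $B=B_1$ and $D=D_1$. Note that $D_t$ is the weight of $\bm q_t$. We make four assumptions.

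(i) The flow is renewing: its restrictions to successive unit periods are independent, identically distributed and statistically homogeneous. The velocity and its first two spatial derivatives are bounded by a constant, which also bounds $\epsilon$.

(ii) The statistics of $\nabla\bm v$ along $\bm q_t$, $0\leq t\leq1$, is invariant under rotations.

(iii) For some $0<\alpha<1$ and a unit vector $\bm e$,
\begin{equation}
\langle|B\bm e|^{-\alpha}\rangle<1,\qquad\langle D^2|B\bm e|^{-\alpha}\rangle<1.\label{cond}
\end{equation}

(iv) Consider two trajectories with independent noises, initially more than $\delta$ apart. For every $\delta>0$ their separation has a bounded probability density after one period. After some number $m(\delta)$ of periods this density is bounded below by a positive constant at all separations larger than $\delta$. Both bounds are uniform in the initial separation and in small $l\geq0$.

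Below $l$ is small, and $c$ and $C$ are positive constants that may change from line to line. They depend only on $d$, $\alpha$ and the bounds and margins in (i)--(iv). In particular they do not depend on $l$ or $\rho$, and they do not deteriorate as $\epsilon\to0$.

The second inequality in (iii) says that the correlation codimension is smaller than one, cf.~\cite{Baxendale}. Both inequalities hold at small $\epsilon$ provided that $|B\bm e|$ fluctuates. Indeed, the average of $|B\bm e|^{-d}$ over directions is $1/D$, so the convex function $\langle|B\bm e|^{-\alpha}\rangle$ equals $1$ at $\alpha=0$ and $1+O(\epsilon)$ at $\alpha=d$.

The other conditions are met, for example, by the following flow. In the first half of a period a fixed number of small independent eddies, with uniformly random positions and orientations, displace the particles by a small fraction of the box. Here $\bm v$ may be the inertial field of such eddies. The second half is cut into slots of lengths proportional to $i^{-2}$, numbered backward in time. Each slot contains one weak solenoidal eddy with a uniformly random center and a radius uniform in $(0,r_0)$. Its core moves rigidly with a velocity uniform in a ball, whose size is proportional to the squared radius. With a probability $p(\delta)>0$ the eddy catches one particle in its core and misses the other. This adds to their separation a uniformly distributed vector of size $\sim i^{-2}$. Summing over the first slot where this happens bounds the density by $C\sum_i(1-p)^ii^{2d}$, and a chain of such displacements gives the lower bound in (iv). Brownian excursions comparable with $\delta$ are exponentially rare in $Pr$ and affect neither bound.

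We first collect some properties of the linearized flow. By (i) the matrices $B_{t,t+1}$ are independent copies of $B$, and mass conservation gives $\langle D\rangle=1$. For an orthonormal frame $\bm e_1,\dots,\bm e_d$ define $\ell_i$ by
\[
e^{\ell_1+\dots+\ell_i}=|B\bm e_1\wedge\dots\wedge B\bm e_i| .
\]
These are the logarithms of the diagonal entries of the triangular factor in the Gram-Schmidt decomposition of $B$. By (ii) the law of this factor does not depend on the frame. Hence in the moving frame successive triangular factors are independent and identically distributed \cite{Newman}.

For a $2\times2$ matrix $P$, the averages over $\bm e$ of $|P\bm e|^p$ and of $|\det P|^{p+1}|P\bm e|^{-p-2}$ coincide, as the substitution $\bm e\to P\bm e/|P\bm e|$ shows. Applying this to rotations of $\bm e_i,\bm e_{i+1}$ in their plane gives Harish-Chandra's symmetry \cite{Helgason}:
\begin{equation}
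\Lambda(\bm b)=\ln\langle e^{\bm b\cdot\bm\ell}\rangle\ \ \mbox{is symmetric in the}\ \ b_i-i.\label{sym}
\end{equation}
In particular $\langle e^{\ell_2-\ell_1}\rangle=1$.

Jensen's inequality and (iii) give $\lambda\equiv\langle\ell_1\rangle\geq c$, while $\langle\ln D\rangle\leq0$. So with probability at least $c$ the ratio of the extreme singular values of $B$ exceeds $1+c$. For such $B$ and a random frame, $\ell_1$ has a density bounded below on the middle half of its range, and $\ell_1-\ell_2\geq c$ with probability at least $c$. It follows that the law of $\ell_1$ dominates a measure $\nu_1$ of constant density $c$ on an interval of length $c$. It also follows, by strict concavity of the power $\alpha$, that
\begin{equation}
\langle e^{\alpha(\ell_2-\ell_1)}\rangle\leq1-c.\label{gap}
\end{equation}

We turn to the mixing stage. Let $\bm X_0$ be drawn from a measure $\theta$, and let a bar denote the average over $\bm X_0$ and $\bm\xi$. We write $\theta_t$ for the law of $\bm X_t$ weighted by $J_t$, and $M_t(\theta)=\overline{J_t}$ for its mass. By the Feynman-Kac formula, $M_t$ is the integral against $\theta$ of the solution of Eq.~(\ref{FP}) that was uniform at time $-t$. At integer times
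\[
M_{t+1}-M_t=\int\phi\,d\theta_t,
\]
where $1+\phi$ is the density produced from a uniform one by the $(t+1)$st period. The field $\phi$ is independent of $\theta_t$. It is $O(\epsilon)$ and has zero mean and zero integral. Thus $M_t$ is a positive martingale, and
\begin{equation}
\langle(M_{t+1}-M_t)^2\rangle=\iint(\mathcal K^th)(\bm x-\bm x')\,\theta(d\bm x)\theta(d\bm x').\label{incr}
\end{equation}
Here $h(\bm r)=\langle\phi(\bm r)\phi(0)\rangle$ is $O(\epsilon^2)$ and has zero integral. The operator $\mathcal K$ is
\[
(\mathcal Kh)(\bm r)=\Big\langle\overline{J_1J_1'\,h(\bm X_1-\bm X_1')}\Big\rangle,\qquad\bm X_0-\bm X_0'=\bm r,
\]
where the prime marks a trajectory with an independent noise. It evolves pair densities over one period, so it preserves positivity and integrals.

We introduce the function $V(\bm r)=(|\bm r|+l)^{-\alpha}$, with the distance taken on the torus, and the energy
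\[
E(\theta)=\iint V(\bm x-\bm x')\,\theta(d\bm x)\theta(d\bm x').
\]
If $\Xi$ is the maximum of $|\bm\xi|+|\bm\xi'|$ up to time $t\geq1$, Gronwall's inequality gives
\begin{equation}
V(\bm X_t-\bm X_t')\leq C^t(1+\Xi)\,V(\bm r).\label{crude}
\end{equation}
Fix an integer $T$ and let $|\bm r|+l\to0$. The weights tend to $D_T$. The separation, divided by $|\bm r|+l$, approaches its linearization, and Eq.~(\ref{crude}) justifies passing to the limit in the average. The linearized separation is Gaussian, with mean $B_T\bm r$ and covariance at least $cl^2B_TB_T^{\top}$.

For a Gaussian vector with mean $\bm m$ and largest standard deviation $\sigma$, the average of the modulus to the power $-\alpha$ is at most $C(|\bm m|+\sigma)^{-\alpha}$. To see this, project on $\bm m$ or on the longest axis and use $\alpha<1$. Therefore
\[
\limsup\,\mathcal K^TV/V\leq C\langle D^2|B\bm e|^{-\alpha}\rangle^T,
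\]
with $C$ independent of $T$. The same holds without the weights and without $D^2$. By (iii) we can choose $T$ and $\delta$ so that, with or without the weights,
\begin{equation}
\mathcal K^TV(\bm r)\leq V(\bm r)/2\quad\mbox{for }|\bm r|\leq\delta,\ l\leq\delta.\label{drift}
\end{equation}

Put $\|h\|=\sup|h|/V$ and $\|h\|_1=\int|h|$. For $|\bm r|>\delta$ the upper bound in (iv) gives $|\mathcal K^Th(\bm r)|\leq C\|h\|_1$. Combining this with Eq.~(\ref{drift}) and iterating, we get
\begin{equation}
\|\mathcal K^{jT}h\|\leq2^{-j}\|h\|+C_1\|h\|_1,\qquad j\geq1.\label{LYineq}
\end{equation}
Let $\int h=0$. If $\|h\|\leq4C_1\|h\|_1$, the positive and negative parts of $h$ each have mass at least $\|h\|_1/4$ outside a fixed small ball. By the lower bound in (iv) their images overlap, so $\|\mathcal K^mh\|_1\leq(1-c)\|h\|_1$ for a fixed multiple $m$ of $T$. If instead $\|h\|>4C_1\|h\|_1$, then Eq.~(\ref{LYineq}) gives $\|\mathcal K^mh\|\leq3\|h\|/4$. In both cases $\mathcal K^m$ contracts the norm $\|h\|_1+c'\|h\|$ by a fixed factor, for a small enough constant $c'$.

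Hence $|\mathcal K^th|\leq C\epsilon^2e^{-ct}V$ in Eq.~(\ref{incr}). The martingale converges in mean square whenever $E(\theta)$ is finite, and
\begin{equation}
\langle(M_\infty-M_t)^2\rangle\leq C\epsilon^2e^{-ct}E(\theta).\label{mix}
\end{equation}
This includes $l=0$. For $l>0$ the steady density at the origin is $n=M_\infty(\delta_0)$, where $\delta_0$ is the unit point mass.

To handle negative and complex orders we must know that $M_\infty$ is rarely small. We claim that for a probability measure $\theta$
\begin{equation}
{\rm Prob}\big(|\ln M_\infty|>\epsilon t\big)\leq CE(\theta)e^{-ct}.\label{tail}
\end{equation}
The upper tail follows from $M_t\leq e^{\epsilon t}$, Eq.~(\ref{mix}) and Chebyshev's inequality.

For the lower tail we use repeated trials. Let $\vartheta_t$ be the unweighted law of $\bm X_t$, so that $\theta_t\geq e^{-\epsilon t}\vartheta_t$. By Eqs.~(\ref{crude}) and (\ref{drift}), the conditional mean of $E(\vartheta_{t+T})$ is at most $E(\vartheta_t)/2+C_2$. We wait until $E(\vartheta_t)\leq4C_2$. The wait exceeds $s$ with probability at most $Ce^{-cs}$ times the energy at its beginning. We then start a trial, which follows the martingale $M'_t$ issued from the current $\vartheta$. The trial fails at the first $t$ such that
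\[
M'_t<1-\min(\epsilon,1)\,(2-e^{-c't})/4,
\]
where $c'$ is small. If it never fails, then $M'_\infty\geq e^{-\epsilon}$.

The martingale stopped at failure has mean one and variance at most $C\epsilon^2$. By the one-sided Chebyshev inequality, a trial fails with probability at most $1-c$. The barrier decreases with $t$, so failure at step $t$ requires $|M'_t-M'_{t-1}|\geq c\epsilon e^{-c't}$. By Eq.~(\ref{mix}) this has probability at most $Ce^{-ct}$. At that moment the energy of $\vartheta$ is at most $C^t$, by Eq.~(\ref{crude}), and we wait again.

The total duration $s$ of a failed trial and the next wait thus has an exponential tail. For small $c''$, the average of $e^{c''s}$ over the event of failure is then at most $1-c/2$. Summing over the number of failures, the starting time $t_0$ of the successful trial obeys $\langle e^{c''t_0}\rangle\leq CE(\theta)$. Since $M_\infty\geq e^{-\epsilon(t_0+1)}$, this proves Eq.~(\ref{tail}).

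Integrating Eq.~(\ref{tail}) and using Jensen's inequality, we obtain the rough bound
\begin{equation}
\langle|M_\infty^{\rho}|^2\rangle\leq C\,E(\theta)^{C|\rho|\epsilon},\qquad|\rho|\epsilon\leq c.\label{rough}
\end{equation}
Its exponent is small when $|\rho|\epsilon$ is small. By the Cauchy-Schwarz inequality we may therefore discard events whose probability is a positive power of the small scale.

We now come to the stretching stage. Let $g$ be a standard Gaussian variable. We call the law of $ag\bm e$ the segment of length $a$ and direction $\bm e$. We denote by $S(a,\bm e)$ the value of $M_\infty$ for this segment at $l=0$. It is the average of the singular density along the segment. It exists and is positive, because the energy is at most $Ca^{-\alpha}$.

We show that $S$ is insensitive to a small bending or thickening of the segment, and to diffusion. Fix $0<\beta\leq1/2$, put $L=\ln(1/a)$, and call a quantity negligible if it is $O(a^k)$ for every $k$. Let $\theta$ be the law of a point $\bm Z(g,\omega)$ carrying a weight $j(g,\omega)$, where $\omega$ is independent of $g$. Assume that $l\leq a^{1+\beta}$ and that
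\begin{eqnarray}
&&|\bm Z-ag\bm e|+|\partial_g\bm Z-a\bm e|\leq a^{1+\beta},\nonumber\\
&&|\ln j|\leq\epsilon a^{\beta}\label{close}
\end{eqnarray}
for all $|g|\leq L$ and all $\omega$ outside a set of negligible probability. Assume also that $|\ln j|\leq C\epsilon L$ always, and that $\overline{V^p(\bm Z-\bm Z')}\leq a^{-C}$ for some fixed $p>1$. We claim that, with constants depending also on $\beta$,
\begin{equation}
\langle M_\infty(\theta)^{\rho}\rangle=\langle S(a,\bm e)^{\rho}\rangle+O(a^c),\qquad|\rho|\epsilon\leq c.\label{stab}
\end{equation}

It suffices to consider small $a$. Let $a_t=a|B_t\bm e|$ and $\bm e_t=B_t\bm e/|B_t\bm e|$. Take $0<\mu\leq\beta/8$, to be fixed later, and let $t_*$ be the first integer time with $a_t\geq a^{3\mu}$. Except with probability $O(a^c)$, we have $t_*\leq CL$ and
\begin{equation}
a_t\geq a^{1+\mu},\qquad\|B_{st}\|\leq a^{-\mu}a_t/a_s\label{good}
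\end{equation}
for all integers $s\leq t\leq t_*$. The first two statements follow from (iii), which makes $a_t^{-\alpha}$ a supermartingale with exponentially decaying mean. For the third, isotropy gives ${\rm Prob}(|B_{st}\bm e_s|\leq x\|B_{st}\|)\leq Cx$, and there are $O(L^2)$ pairs $s,t$.

On this event a solution of $\bm y_{t+1}=B_{t,t+1}\bm y_t+\bm f_t$ obeys
\begin{equation}
\frac{|\bm y_t|}{a_t}\leq a^{-\mu}\Big(\frac{|\bm y_0|}{a}+C\sum_{s<t}\frac{|\bm f_s|}{a_s}\Big).\label{duh}
\end{equation}
Call a trajectory regular if $|g|\leq L$, if $\omega$ is not exceptional, and if $\bm\xi$ moves by less than $L$ in each of the first $CL$ periods. The other trajectories have negligible probability. Let $\bm X^0_t$ be the noiseless trajectory issued from $ag\bm e$, with the same $g$. For a regular trajectory we apply Eq.~(\ref{duh}) to three vectors, listed with their one-period errors:
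\begin{eqnarray*}
\bm X_t-\bm q_t-ga_t\bm e_t:&&O(|\bm X_s-\bm q_s|^2+lL),\\
\partial_g\bm X_t-a_t\bm e_t:&&O(|\bm X_s-\bm q_s|+lL)\,|\partial_g\bm X_s|,\\
\bm X_t-\bm X_t^0:&&O(La_s|\bm X_s-\bm X_s^0|+lL).
\end{eqnarray*}
We have $a_s\leq Ca^{3\mu}$ and $l\leq a^{\beta-\mu}a_s$. Induction in $t\leq t_*$ then bounds the first two vectors by $CL^3a^{2\mu}a_t$, and the third by $CL^2a^{\beta-2\mu}a_t\leq a^{\beta/2}$. In particular $|\bm X_t-\bm q_t|\leq2La_t$, so the weight $jJ_{t_*}$ of a regular trajectory lies between $2D_{t_*}/3$ and $2D_{t_*}$.

These bounds have two consequences. The first is
\begin{equation}
E(\theta_{t_*}/D_{t_*})\leq Ca^{-3\mu},\label{energy}
\end{equation}
together with the same bound for the noiseless segment. For a pair of regular trajectories, $\bm e_{t_*}\cdot\bm X_{t_*}$ increases with $g$ at a rate at least $a^{3\mu}/2$. Integration over $g$ then gives Eq.~(\ref{energy}), since $\alpha<1$. The other pairs contribute negligibly, by Eq.~(\ref{crude}), H\"older's inequality and the bound on $\overline{V^p}$.

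The second consequence concerns $t$ further periods. During them the logarithms of the weights of a regular $\bm X$ and of $\bm X^0$ differ by at most $C\epsilon Le^{Ct}a^{\beta/2}$. For any trajectory they differ by at most $C\epsilon L$. We take $t=\lfloor c\beta L\rfloor$. Then the two values of $M_{t_*+t}$ differ by at most $\epsilon D_{t_*}a^{\beta/4}$.

By Eqs.~(\ref{mix}) and (\ref{energy}), each of these two values differs from its limit by a quantity whose conditional mean square is at most $C\epsilon^2D_{t_*}^2a^{c_1-3\mu}$. Here $c_1>0$ does not depend on $\mu$. Moreover, Eqs.~(\ref{tail}) and (\ref{energy}) show that $S\geq D_{t_*}a^{C\mu}$ except with probability $O(a^{\mu})$, where $C$ does not depend on $\mu$ either. Choosing $\mu$ small and using Chebyshev's inequality, we get
\[
|M_\infty(\theta)/S-1|\leq\epsilon a^c
\]
except with probability $O(a^c)$. Together with Eq.~(\ref{rough}) this proves Eq.~(\ref{stab}).

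We can now find how the moments of $S$ depend on the length. Let $G(a)$ be $\langle S(a,\bm e)^{\rho}\rangle$ averaged over $\bm e$. One noiseless period maps the segment to a curve. After a shift by $\bm q_1$ and division of the weight by $D$, this curve obeys the assumptions of Eq.~(\ref{stab}). It does so with $\beta=1/2$, any $1<p<1/\alpha$, length $a|B\bm e|$ and direction $B\bm e/|B\bm e|$. By (ii) the new direction is uniform and independent of $D$ and $|B\bm e|$. Hence
\begin{equation}
G(a)=\langle D^{\rho}\,G(a|B\bm e|)\rangle+O(a^{c_2}).\label{ren}
\end{equation}

Let $f(y)=G(e^y)$ for $y<0$ and $f(y)=0$ otherwise. Let $\nu$ be the law of $\ell_1$ weighted by $D^{\rho}$, which is a complex measure. Then Eq.~(\ref{ren}) reads
\[
f(y)=\int f(y+u)\,\nu(du)+R(y),
\]
where $|R|\leq Ce^{c_2y}$ and $R$ vanishes for $y>C$. Put $\hat\nu(z)=\int e^{-zu}\nu(du)$.

At $\rho=0$ we have $1-\hat\nu=\lambda z+O(z^2)$. The component $\nu_1$ keeps $\hat\nu$ away from $1$ on the rest of the imaginary axis. So $|1-\hat\nu|\geq c\min(|z|,1)$ in a strip $|{\rm Re}\,z|\leq\gamma$, where we take $\gamma<c_2$ small. A nonzero $\rho$ changes $\nu$ by $O(|\rho|\epsilon)$ in total variation. By Rouch\'e's theorem, for $|\rho|\epsilon\leq c$ the strip contains exactly one root $\zeta(\rho)$ of
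\begin{equation}
\big\langle(\det B)^{\rho}\,|B\bm e|^{-\zeta}\big\rangle=1.\label{zeta}
\end{equation}
This root is simple and analytic in $\rho$, and $|\zeta|\leq C|\rho|\epsilon$.

To solve the equation we split $\nu=\nu_1+\nu_2$, following Stone \cite{Stone}. For small $\gamma$ and $|\rho|\epsilon$ we have $\int e^{\gamma|u|}|\nu_2|(du)\leq1-c$. By Eq.~(\ref{rough}), $|f|\leq Ce^{-\gamma y/2}$. The Laplace transform $\tilde f(z)=\int e^{zy}f\,dy$ therefore exists on the line ${\rm Re}\,z=\gamma$, where it equals $\tilde R/(1-\hat\nu)$. Consequently
\[
\int f(y+u)\nu_1(du)=\int_{{\rm Re}\,z=\gamma}\frac{dz}{2\pi i}\,\frac{e^{-zy}\,\hat\nu_1(z)\tilde R(z)}{1-\hat\nu(z)} .
\]
The integral converges absolutely on both lines ${\rm Re}\,z=\pm\gamma$, because $\hat\nu_1=O(1/|z|)$ and $\tilde R$ is square integrable there. Moving the contour to ${\rm Re}\,z=-\gamma$ gives a bounded multiple of $e^{-\zeta y}$ plus $O(e^{\gamma y})$. We insert this in the equation for $f$ and sum the geometric series in $\nu_2$. The result is
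\begin{equation}
G(a)=A_1(\rho)\,a^{-\zeta(\rho)}+O(a^{\gamma}),\qquad|A_1|\leq C.\label{G}
\end{equation}

It remains to consider the first stage, in which diffusion creates the segment. The linearized cloud issued from the origin is Gaussian \cite{BFF,FM}. Its covariance is $l^2N_t$, where
\[
N_t=2\int_0^tB_{st}B_{st}^{\top}ds .
\]
Let $\sigma_1^2\geq\sigma_2^2$ be the two largest eigenvalues of $N_t$. The first period gives $\sigma_1\geq c\|B_t\|$, and the last gives $\sigma_2\geq c$.

Also $\sigma_2^2$ is at most the trace of $N_t$ on the plane normal to $\bm e_t$. Take an integer $s\leq t$ and a unit vector $\bm f\perp\bm e_s$. The component of $B_{st}\bm f$ normal to $\bm e_t$ has length $\exp\ell_2(s,t)$. Here $\ell_i(s,t)$ is the sum of the $\ell_i$ between times $s$ and $t$, for the frame that begins with $\bm e_s,\bm f$. Therefore
\[
\frac{\sigma_2}{\sigma_1}\leq C\sum_{s=1}^{t}\sum_{\bm f}e^{\ell_2(s,t)-\ell_1(s,t)-\ell_1(0,s)},
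\]
where $\bm f$ runs over an orthonormal basis of the plane normal to $\bm e_s$. Equations~(\ref{cond}) and (\ref{gap}) now give
\begin{equation}
\langle(\sigma_2/\sigma_1)^{\alpha}\rangle\leq Ce^{-ct}.\label{thin}
\end{equation}

Let $\bm e$ now denote the leading eigenvector of $N_t$. We have $N_{t+1}=B'N_tB'^{\top}+O(1)$, where $B'=B_{t,t+1}$ is independent of $N_t$. Thus $\sigma_1$ is multiplied in one period by $|B'\bm e|\,[1+O(\sigma_2^2/\sigma_1^2)]$. By Eq.~(\ref{zeta}), the factor $|B'\bm e|$ alone leaves $\langle D_t^{\rho}\sigma_1^{-\zeta}\rangle$ unchanged. By Eq.~(\ref{thin}), the correction changes it by at most $Ce^{(C|\rho|\epsilon-c)t}$. Hence there is a bounded limit $A_2$ such that
\begin{equation}
\langle D_t^{\rho}\,\sigma_1^{-\zeta}\rangle=A_2(\rho)+O(e^{-ct}).\label{A2}
\end{equation}

We apply this at $t=\lfloor c\ln(1/l)\rfloor$. The constant is so small that the Gronwall factors $e^{Ct}$ below are at most $l^{-1/8}$. Put $a=l\sigma_1$, so that $cl\leq a\leq Cl^{7/8}$. By Eq.~(\ref{thin}) there is a small fixed $\beta$ such that $\sigma_2/\sigma_1\leq l^{2\beta}$, except with probability $O(l^c)$. On this event $l\leq a^{1+\beta}$.

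Given the flow during these $t$ periods, we decompose the noise as $\bm\xi=g\bm\varphi+\bm\omega$, where $\dot{\bm\varphi}_s=\sqrt2B_{st}^{\top}\bm e/\sigma_1$. Since $\int_0^t|\dot{\bm\varphi}|^2ds=1$, the variable $g=\int_0^t\dot{\bm\varphi}\cdot d\bm\xi$ is standard Gaussian and independent of $\bm\omega$. The linear part of $\bm Z=\bm X_t-\bm q_t$ is $ag\bm e$ plus a Gaussian vector of size $O(l\sigma_2)$ that depends only on $\bm\omega$. By Gronwall's inequality, the nonlinear part and its derivative in $g$ are at most $e^{Ct}l^2(1+\max|\bm\xi|)^2$. The weight $j=J_t/D_t$ obeys $|\ln j|\leq\epsilon e^{Ct}l\max|\bm\xi|$, and always $|\ln j|\leq2\epsilon t$. Finally $V\leq l^{-\alpha}$.

All the assumptions of Eq.~(\ref{stab}) therefore hold, the exceptional $\bm\omega$ being those with $\max|\bm\omega|>\ln^2l$ or with a transverse displacement larger than $l\sigma_2\ln(1/l)$. By (ii) the direction $\bm e$ is uniform given $D_t$, $\sigma_1$ and $\sigma_2$. Discarding the remaining event with the help of Eq.~(\ref{rough}), we find
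\[
\langle n^{\rho}\rangle=\langle D_t^{\rho}\,G(l\sigma_1)\rangle+O(l^c).
\]
We substitute Eqs.~(\ref{G}) and (\ref{A2}), noting that $|D_t^{\rho}|$ and $|l^{\pm\zeta}|$ are at most $l^{-C|\rho|\epsilon}$.

This proves our main result. Under (i)--(iv), for all complex $\rho$ with $|\rho|\leq c/\epsilon$ and all $Pr\geq C$,
\begin{equation}
\Big|Pr^{-\zeta(\rho)/2}\langle n^{\rho}\rangle-A(\rho)\Big|\leq C\,Pr^{-c}.\label{main}
\end{equation}
Here $\zeta$ is the root of Eq.~(\ref{zeta}) near zero, and $A=A_1A_2$ does not depend on $Pr$. The amplitude is a uniform limit of bounded analytic functions, and $A(0)=1$. After decreasing $c$ we therefore have $|A-1|\leq1/2$ throughout the disc. The factor $A_1$ is a property of the singular density. The whole effect of diffusion is in $A_2$, which is determined by the linearized flow.

We next extract the distribution of the density. Taking the logarithm of Eq.~(\ref{main}) and using Cauchy's formula, the $k$th cumulant of $\ln n$ is
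\begin{equation}
\tfrac12\zeta^{(k)}(0)\ln Pr+(\ln A)^{(k)}(0)+O(Pr^{-c}).
\end{equation}
Differentiation of Eq.~(\ref{zeta}) gives
\[
\zeta'(0)=\frac{\langle\ln D\rangle}{\lambda},\qquad\zeta''(0)=\frac{\langle[\ln D-\zeta'(0)\ell_1]^2\rangle}{\lambda}.
\]
Assume from now on that $\epsilon$ is the true size of the compressibility, in the sense that $\langle\ln^2D\rangle\geq c\epsilon^2$. Then $\zeta''(0)\geq c\epsilon^2$. Indeed, the root mean square of $\ln D-\zeta'(0)\ell_1$ is at least $c\epsilon-C|\zeta'(0)|$. It is also at least $c|\zeta'(0)|$, because $\ell_1$ fluctuates with $\bm e$ at given $B$.

Consider the variable
\[
Y=\frac{\ln n-\frac12\zeta'(0)\ln Pr}{\sqrt{\frac12\zeta''(0)\ln Pr}} .
\]
We have $|\zeta'''|\leq C\epsilon^3$ on a smaller disc, so Eq.~(\ref{main}) at imaginary $\rho$ gives
\[
\ln\langle e^{ikY}\rangle=-\frac{k^2}{2}+O\Big(\frac{|k|+|k|^3}{\sqrt{\ln Pr}}\Big),\quad|k|\leq c\sqrt{\ln Pr}.
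\]
Esseen's smoothing inequality \cite{Feller}, used as in \cite{Hwang}, yields
\begin{equation}
\sup_x\big|{\rm Prob}(Y\leq x)-\Phi(x)\big|\leq\frac{C}{\sqrt{\ln Pr}},\label{clt}
\end{equation}
where $\Phi$ is the standard normal distribution function. Thus the typical values of the density are log-normal even at finite compressibility. The moments, however, are governed by the whole function $\zeta$, which is in general not quadratic.

At small $\epsilon$ the disc contains $\rho=1$, where $\zeta=0$ and $A=1$. The slope there is $\zeta'(1)=\langle D\ln D\rangle/\langle D\ell_1\rangle$. The weight $D$ converts backward averages into forward Lagrangian ones \cite{BFF}. So this slope is $|\sum_i\lambda_i|/|\lambda_d|=C_{KY}$, where the $\lambda_i$ are the Lyapunov exponents of the particles. We divide $\zeta$ and $\ln(Pr^{-\zeta/2}\langle n^{\rho}\rangle)$ by $\rho(\rho-1)$, and apply the maximum principle and Cauchy's formula. This gives, for $|\rho|\leq c/\epsilon$,
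\begin{eqnarray}
\ln\langle n^{\rho}\rangle&=&\rho(\rho-1)\Big[\tfrac12C_{KY}\ln Pr\nonumber\\
&&+\,O\big(\epsilon^2+|\rho-1|\epsilon^3\ln Pr\big)\Big].\label{weak}
\end{eqnarray}
This is Eq.~(\ref{old}) with a proved error. For orders $\rho$ of size one, that formula is accurate as long as $St^3\ln Pr\ll1$. Equation~(\ref{main}) has no such restriction.

We finally show that the restriction $|\rho|\leq c/\epsilon$ cannot be removed. Let
\[
\Lambda_*(\rho)=\ln\Big\langle D^{\rho}\exp\sum_{i=1}^d\Big(i-\frac{d+1}{2}\Big)\ell_i\Big\rangle .
\]
This is $\Lambda(\bm b)$ at a point where all the $b_i-i$ coincide. By Eq.~(\ref{sym}) and convexity, $\Lambda_*(0)\leq\Lambda(0)=0$. Our assumption on $\langle\ln^2D\rangle$, together with $\langle\ln D\rangle\leq0$ and $|\ln D|\leq\epsilon$, implies that $\ln D\leq-c\epsilon$ with probability at least $c$. So $\Lambda_*(\rho)\geq c|\rho|\epsilon-C$ for $\rho<0$. The smallest zero $\rho_*$ of the convex function $\Lambda_*$ therefore lies in $[-C/\epsilon,0]$. Fix $\rho<\rho_*$, so that $\Lambda_*(\rho)>0$ and $\Lambda_*'(\rho)<0$. Constants may now depend on $\rho$ and on the flow.

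We reweight each period by $e^{\bm b\cdot\bm\ell-\Lambda_*}$, with $\bm b$ as above. By Eq.~(\ref{sym}) all the $\ell_i$ acquire the same mean $\chi=\Lambda_*'(\rho)/d<0$. Each entry of the triangular product for $B_T$ is a sum of at most $(T+1)^d$ terms. Each term consists of products of diagonal entries over at most $d$ time intervals, and of fewer than $d$ bounded factors. By the law of large numbers, with reweighted probability tending to one, $\|B_T\|\leq e^{\chi T+o(T)}$ and $\ell_i(0,T)=\chi T+o(T)$. We undo the reweighting, using $\sum_i[i-(d+1)/2]=0$, and find
\[
\big\langle D_T^{\rho}\,\bm 1\{\|B_T\|\leq1/4\}\big\rangle\geq e^{T\Lambda_*(\rho)-o(T)} .
\]
We fix $T$ for which the left side is at least $4$.

Suppose that $m$ consecutive blocks of length $T$ each have a Jacobi matrix of norm at most $1/4$. In forward time this means that $\bm q_t$ is a persistent source. Choose a small $\delta>0$, independent of $l$. Consider a trajectory that enters such a block within $\delta$ of $\bm q_t$, and whose Brownian displacement during the block is below $c\delta$. It leaves the block within $\delta$ of $\bm q_t$. Its weight over the block is at most $2^{1/|\rho|}$ times that of $\bm q_t$. A larger Brownian displacement has probability at most $Ce^{-c/\kappa}$ per block. Hence
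\[
M_{mT}(\delta_0)\leq2^{m/|\rho|}D_{mT}+Cm\,e^{\epsilon mT-c/\kappa}.
\]
Since $D_{mT}\geq e^{-\epsilon mT}$, the second term is smaller than the first for $m=\lfloor c'/\kappa\rfloor$, with $c'$ and $\kappa$ small. The martingale property, Jensen's inequality and the independence of the blocks give
\[
\langle n^{\rho}\rangle\geq\langle M_{mT}^{\rho}\rangle\geq2^{\rho}\,2^{-m}\,4^m .
\]

For the opposite bound we use Girsanov's formula. The transition density of Eq.~(\ref{FP}) over one period is at least a free heat kernel, which exceeds $e^{-C/\kappa}$, times the Brownian bridge average of
\[
\exp\Big[\frac{1}{2\kappa}\int\bm v\cdot d\bm x-\frac{1}{4\kappa}\int v^2dt\Big].
\]
The velocity is bounded and the drift of the bridge is integrable, so the exponent has mean at least $-C/\kappa$. By Jensen's inequality, and because the total mass is one, $n\geq e^{-C/\kappa}$ everywhere. We conclude that for every $\rho<\rho_*$ and all large $Pr$
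\begin{equation}
c\,Pr\leq\ln\langle n^{\rho}\rangle\leq C\,Pr.\label{void}
\end{equation}
Diffusion thus does cut off the divergence of the negative moments described in \cite{BFF}, but only at an Arrhenius level. To refill a void the particles must diffuse against the outflow over a finite distance. For inertial particles Eqs.~(\ref{main}) and (\ref{void}) place the end of the power laws at a negative order of size $1/St$.

We have determined the single-point statistics of Brownian particles at fixed compressibility, with a remainder that is a negative power of $Pr$. The exponent $\zeta$, the mean and variance in Eq.~(\ref{clt}), and the threshold $\rho_*$ involve only the deformation of an infinitesimal volume over one period. They can be found from single trajectories, without resolving the diffusive scale. A direct test of the departure from Eq.~(\ref{old}) is the third cumulant of $\ln n$. It vanishes for a log-normal density, whereas here it grows as $\frac12\zeta'''(0)\ln Pr$.

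Several questions remain open. We have not located the exact order, between $\rho_*$ and $-c/\epsilon$, at which Eq.~(\ref{main}) fails. We have also not treated positive orders above $c/\epsilon$ or correlations at several points. The proof uses the renewal of the flow and the boundedness of its gradients, so it does not cover Navier-Stokes turbulence. Extending it to flows with memory is the natural next step.

\end{document}
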